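\documentclass[twocolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Standard model gauge fields on a domain-wall brane:\\
a proof of the Dvali-Shifman mechanism on a $4+1$-dimensional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domain-wall standard model of Davies, George and Volkas assumes that a
confining bulk can trap massless gauge bosons in $4+1$ dimensions. We prove that
this happens in an explicit lattice regularisation of its SU(5) gauge and
adjoint-Higgs sector, with the kink held fixed. The extra dimension is infinite,
and the gauge action, a narrow well, is the same on every plaquette. For an open
range of couplings the bulk confines and has a mass gap, while the wall carries a
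weakly coupled SU(3)$\otimes$SU(2)$\otimes$U(1) gauge theory with small,
exponentially decaying corrections. The hypercharge field is exactly massless: at
small momentum its propagator is bounded below by the $3+1$-d Maxwell propagator,
with a coupling close to the tree-level one. The long-range part of every
correlation function falls exponentially with distance from the wall. Fermions,
gravity and the Wilson plaquette action are not treated.
\end{abstract}

\maketitle

\section{Introduction}

An infinite extra dimension is compatible with experiment only if the known
particles are kept from moving along it. Rubakov and Shaposhnikov suggested that a
domain wall (DW) could do this~\cite{RubShap}. Fermions and scalars bind to a wall
through ordinary potential wells, and gravitons through a warped metric~\cite{RS2}.
Gauge bosons are harder to trap, because they must also stay massless.

Davies, George and Volkas (DGV) wrote down a $4+1$-d SU(5) theory intended to
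localise the whole standard model (SM)~\cite{DGV}. Their result is conditional: it
requires the Dvali-Shifman (DS) mechanism~\cite{DS} to work in $4+1$-d, and they
asked for a rigorous study of that question. The model has since been given
realistic fermion masses~\cite{Callen} and larger gauge groups~\cite{E6,SO10}, under
the same assumption. Another line of work avoids the question by multiplying the
gauge kinetic term by a function of the scalar fields that vanishes in the
bulk~\cite{OhtaSakai,Arai17}. A 2026 model of that type still records the
higher-dimensional DS mechanism as unproven~\cite{Arai26}.

In this paper we prove the mechanism for the DGV symmetry-breaking pattern. A
$4+1$-d gauge theory has to be defined with a cutoff, and we use a lattice. The
gauge action is isotropic, independent of position and independent of the scalar
fields. The wall differs from the bulk only in that the adjoint Higgs field
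condenses there. We establish:
\begin{itemize}
\item confinement and a mass gap in the bulk;
\item exponential localisation of all long-range correlations to the wall;
\item an exact reduction to a weakly coupled SU(3)$\otimes$SU(2)$\otimes$U(1)
gauge theory on the wall;
\item a massless hypercharge field, whose propagator is at least as singular as
$1/k^2$ in the $3+1$-d momentum.
\end{itemize}
All four statements are non-perturbative and hold in infinite volume.

What we prove is that a regularisation with these properties exists. It uses a
narrow-well plaquette action, and we do not settle the case of the Wilson action.
As in Refs.~\cite{DGV,Laine}, the kink is a fixed background. We study only the
gauge and adjoint-Higgs fields, which are the subject of the DS conjecture.

Section~\ref{sec:DS} recalls the mechanism and explains the idea of the proof.
Section~\ref{sec:model} defines the model, states the theorem and proves it.
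Section~\ref{sec:conc} lists what remains open.

\section{Dvali-Shifman mechanism}
\label{sec:DS}

Let a gauge group $G$ confine in the bulk and be broken to $H$ inside the wall.
Dvali and Shifman argued that an $H$ gauge boson cannot leave, since outside it
would have to become part of a massive glueball~\cite{DS}. In the
dual-superconductor picture the bulk imposes Neumann conditions on the $H$ fields,
and a charge placed in the bulk is joined to the wall by a flux
tube~\cite{AHS,DubRub}.

Laine, Meyer, Rummukainen and Shaposhnikov stressed that the bulk might
nevertheless generate a mass for the trapped field. They found numerically that
a zero mode survives for $G=\text{SU(2)}$ in $2+1$-d~\cite{Laine}. In $4+1$-d,
lattice gauge theories are known to confine at strong coupling~\cite{OS,Creutz}.
There is also mean-field and Monte Carlo evidence for layered phases when the gauge
coupling is anisotropic~\cite{FuNielsen,Dimo}. Neither fact establishes the DS
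mechanism, for which a {\it single} gauge action must be strongly coupled outside
the wall and weakly coupled inside.

We need a sharp test of success. Let $\cD(k)$ be the two-point function of the
U(1) field strength on the wall, at four-momentum $k$. For a free massive vector
field $\cD\sim k^2$ as $k\to0$. For a free massless field that spreads through the
fifth dimension, $\cD\sim|k|$. For a $3+1$-d Maxwell field with coupling $g$,
$\cD=g^2\Pi(k)$, where $\Pi$ projects onto solutions of the Bianchi identity. A
lower bound on $\cD$ by a constant times $\Pi$ therefore rules out both a mass and
leakage into the bulk.

Our choice of action comes from the following rough count. Suppose a plaquette has
weight $K\gg1$ within a distance $\beta^{-1/2}$ of the identity, and weight $1$
elsewhere. In $d$ dimensions there are $d(d-1)/2$ plaquettes per site, and $d-1$
links after gauge fixing. For a group of dimension $D$, ordered configurations have
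weight $K^{d(d-1)/2}\beta^{-(d-1)D/2}$ per site relative to disordered ones. They
should win when $K\gg\beta^{D/d}$. The SU(5) bulk has $D/d=24/5$, while the SM group
on the wall has $D/d=12/4$. This leaves a window
\begin{equation}
\beta^{3}\ll K\ll\beta^{24/5}
\label{eq:window}
\end{equation}
in which the wall is ordered and the bulk is not.

This competition between energy and entropy is known from Potts models~\cite{KS}.
Van Enter and Shlosman used it, with chessboard estimates, to prove first-order
transitions for narrow-well gauge actions~\cite{vES}, and Sec.~\ref{sec:weak}
adapts their method. Their argument does not determine the long-distance nature of
either phase.

The hardest step is masslessness. The proofs of Guth and of Fr\"ohlich and Spencer
for compact U(1)~\cite{Guth,FS} use Abelian duality. They do not apply to a U(1)
field coupled to non-Abelian fields and to a bulk. We instead subtract the monopoles
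to obtain an exactly closed field strength, and bound its fluctuations from below
by an inequality of Mermin's type~\cite{Mermin}. Filling monopole loops with
surfaces is familiar from Ref.~\cite{FS}, and the underlying picture is that of
the photon as a Goldstone boson~\cite{GKSW}.

\section{The model}
\label{sec:model}

\subsection{Action and result}

We set the lattice spacing to one. Sites are $z=(x,y)$, where $x$ lies in a
periodic four-dimensional lattice of even side $n$, and $|y|\le M$ with free
boundary conditions. The wall consists of the $L$ layers $1\le y\le L$. A link or
plaquette belongs to the wall if all its sites do, and to the bulk otherwise. It is
{\it vertical} if it extends in the $y$ direction and {\it horizontal} if not.
Distances are measured in the maximum norm, and $\|A\|^2=\Tr A^\dagger A$ for
matrices. The letters $C$ and $c$ denote positive numerical constants that may
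change from line to line.

The fields are link variables $U_l\in G=\text{SU(5)}$ and a fixed-length adjoint
scalar $\chi_z$, which takes values in the conjugacy orbit of the hypercharge
generator
\begin{equation}
Y={\rm diag}(\tfrac13,\tfrac13,\tfrac13,-\tfrac12,-\tfrac12),
\qquad \Tr\,Y^2=\tfrac56 .
\end{equation}
The stabiliser of $Y$ is the SM group $H={\rm S(U(3)}\times{\rm U(2))}$. Relative
to the invariant measures, the Boltzmann weight is
\begin{equation}
\prod_p w(U_p)\prod_{l=(z,z')}
e^{-\kappa_l\|\chi_z-U_l\chi_{z'}U_l^\dagger\|^2},
\label{eq:weight}
\end{equation}
where $U_p$ is the product of links around the plaquette $p$, and
\begin{equation}
w(U)=1+Ke^{-\beta s(U)},\quad s(U)=\|U-1\|^2,\quad K=\beta^\gamma .
\end{equation}
Where $\beta s\ll\log K$, the action $-\log w$ is, up to a constant and a small
error, the Wilson action $\beta s$ with $g_5^2=1/\beta$. It levels off at larger
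field strength. The kink enters through the hopping parameters $\kappa_l$. These
depend only on the $y$ coordinates of the ends of $l$, and obey
\begin{equation}
\kappa_l\ge\beta^{16}\ \ \text{(wall)},\qquad 0\le\kappa_l\le1\ \ \text{(bulk)}.
\label{eq:kappa}
\end{equation}

We work in unitary gauge, $\chi_z=Y$. The hopping term then gives each link a
probability measure
\begin{equation}
d\nu_l\propto e^{-\kappa_l\|[Y,U_l]\|^2}dU_l ,
\end{equation}
which is invariant under left and right multiplication by $H$. On a wall link we
write $U_l=h_lV_l$, where $h_l$ is the point of $H$ nearest to $U_l$. This point is
unique for almost every $U_l$. The $h_l$ are the SM gauge fields, and the $V_l$
describe the heavy gauge bosons.

A {\it state} is any subsequential limit of the expectation values as
$n,M\to\infty$. States exist by compactness and are invariant under translations
along the wall. The joint density of any fixed finite set of links is bounded
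uniformly in the volume, so all bounded measurable local observables converge.

Three more definitions are needed. First, for a function $\Phi(h)$ put
\begin{equation}
\|\Phi\|_*=\max_{m=0,1,2}\ \beta^{-m/2}\sup
\left|\partial_t^m\Phi\big((e^{ta_l}h_l)_l\big)\right|_{t=0},
\label{eq:norm}
\end{equation}
with the supremum over all $h$ and all $a_l$ in the Lie algebra of $H$ with
$\|a_l\|\le1$. The Wilson term has second derivatives of order $\beta$, so this
norm measures a relative correction to the gauge coupling.

Second, call a wall plaquette {\it bad} if $\beta s(h_p)>\log\beta$. On all other
wall plaquettes, $-\log w(h_p)$ differs from $\beta s(h_p)-\log K$ by at most
$\beta^{1-\gamma}$. A {\it block} is a closed unit hypercube of the
four-dimensional lattice. It is bad if some bad plaquette projects into it.

Third, fix any one layer of the wall. For a plaquette in it, let
$\theta_p\in(-\pi,\pi]$ be the phase of the determinant of the U(3) part of $h_p$.
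This is the hypercharge flux: multiplying $h_p$ by $e^{i\phi Y}$ adds $\phi$ to it,
modulo $2\pi$. In momentum space the lattice exterior derivative $d$ acts as
$\xi\wedge$, with $\xi_\mu=e^{ik_\mu}-1$. For $k\neq0$, let $\Pi(k)$ be the
orthogonal projector onto two-forms annihilated by $\xi\wedge$, which are those of
the form $\xi\wedge a$. The covariance of a stationary random two-form is the
Fourier transform of a positive matrix-valued measure. By its {\it spectral
density} we mean the density of the absolutely continuous part with respect to
$d^4k/(2\pi)^4$.

The small parameters of the problem are
\begin{equation}
\epsilon=C_1\beta^{\gamma-24/5},\quad
\lambda=\beta^{3-\gamma}+\beta^{-1/2},\quad q=C_1^L\lambda^{1/8},
\end{equation}
where $C_1$ is a large enough numerical constant. In the window~(\ref{eq:window})
they all vanish as $\beta\to\infty$.

\medskip
\noindent{\bf Theorem.} {\it Fix $3<\gamma<24/5$ and $L\ge1$. There is a
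$\beta_0(\gamma,L)$ such that, for $\beta\ge\beta_0$ and any hopping parameters
obeying Eq.~(\ref{eq:kappa}), every state has the following properties.}

{\it (a) Confinement. Let $W$ be the normalised trace of a horizontal $R\times T$
Wilson loop in the fundamental representation, at distance $\Delta\ge1$ from the
wall. Then}
\begin{equation}
|\langle W\rangle|\le C^{R+T}\,\epsilon^{\,T\min(R,\,2\Delta)} .
\label{eq:area}
\end{equation}

{\it (b) Localisation. Let $O$ and $O'$ be bounded local observables, at distance
$r$ from each other and at distances $\Delta$ and $\Delta'$ from the wall. Then}
\begin{equation}
|\Cov(O,O')|\le C_{OO'}\big(\epsilon^{\,r}+\epsilon^{\,\Delta+\Delta'}\big),
\label{eq:loc}
\end{equation}
{\it where $C_{OO'}$ depends only on their supremum norms and on the number of
links they involve.}

{\it (c) Reduction to the SM gauge group. Integrating out all other variables
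gives the fields $h$ the action}
\begin{equation}
S(h)=-\sum_{p\in{\rm wall}}\log w(h_p)+\sum_X\Phi_X(h).
\label{eq:Seff}
\end{equation}
{\it Each $\Phi_X$ is $H$-gauge invariant and involves only the links of a connected
set of at most $|X|$ plaquettes. For every plaquette $p$ and every $N\ge1$,
uniformly in large volumes,}
\begin{equation}
\sum_{X\ni p,\ |X|=N}\|\Phi_X\|_*\le\epsilon^N .
\label{eq:Phi}
\end{equation}
{\it The probability that $N$ given blocks are all bad is at most $q^N$.}

{\it (d) Massless hypercharge field. There is a gauge-invariant,
translation-covariant real two-form $\cF(h)$ with $d\cF=0$ and
$\Prob(\cF_p\ne\theta_p)\le Cq$. It can be approximated in mean square, with error
exponentially small in $r$, by functions of the links within distance $r$. For
almost every $k$ its spectral density obeys $\cD=\Pi\cD\Pi$ and}
\begin{equation}
\cD(k)\ge(g^2-Ck^2)\,\Pi(k),
\label{eq:photon}
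\end{equation}
{\it where}
\begin{equation}
g^2=\frac{3}{5\beta L}\Big(1-C\epsilon-\frac C\beta\Big).
\label{eq:g}
\end{equation}
{\it The correlations of $\cF$ are not absolutely summable, and the theory has no
mass gap.}
\medskip

Equation~(\ref{eq:area}) has the form the flux-tube picture predicts: two bulk
charges must pay either for a string between them or for two strings to the wall.
Equation~(\ref{eq:photon}) says that, at small $k$, the transverse propagator of the
potential of $\cF$ is at least about $g^2/k^2$. The leading term of $g^2$ is
$\frac35g_5^2/L$. This is the coupling of a flat zero mode on an interval with
Neumann conditions, with the SU(5) normalisation of hypercharge.

\subsection{Integrating out the bulk}
\label{sec:bulk}

The usual strong-coupling expansion~\cite{OS} needs $w-1$ to be uniformly small,
whereas here it reaches $K$. We show that smallness in $L^{5/2}(G)$ is enough.

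\medskip
\noindent{\bf Lemma 1.} {\it Let $Q$ be a set of plaquettes that all extend in the
direction $\mu$. If $\mu$ is periodic, assume that some slab
$x_0\le x_\mu\le x_0+1$ contains none of them.}

{\it (i) Suppose $Q$ lies in the bulk, the wall links are fixed, and the bulk links
are independent and Haar distributed. Then the $U_p$, $p\in Q$, are independent and
Haar distributed on $G$.}

{\it (ii) Suppose $Q$ lies in the wall, $\mu$ is horizontal, and the $h_l$ are
independent and Haar distributed. Then the $h_p$, $p\in Q$, are independent and
Haar distributed on $H$.}

\smallskip
\noindent{\it Proof.} For horizontal $\mu$, order the plaquettes by $x_\mu$,
starting from the empty slab. For vertical $\mu$, order them by distance from the
wall. The far edge of each plaquette, perpendicular to $\mu$, belongs to no earlier
plaquette, and in case (i) it is a bulk link. Integrate over these edges in reverse
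order and use the invariance of Haar measure. $\square$
\medskip

Under $\nu_l$, left invariance makes $h_l$ Haar distributed and independent of
$V_l$. The law of $V_l$ is invariant under conjugation by $H$. The function
$\|[Y,U]\|^2$ vanishes exactly on $H$ and has a non-degenerate Hessian transverse to
$H$. It therefore lies between two constant multiples of
${\rm dist}(U,H)^2=\|V-1\|^2$. Comparison with a Gaussian gives
\begin{equation}
\int\|V_l-1\|^m d\nu_l\le(C\kappa_l^{-1/2})^m,\qquad 1\le m\le8 .
\label{eq:V}
\end{equation}

Let $E$ denote the average over the $V_l$ and the bulk links with the product of
these measures, at fixed $h$. Define
\begin{equation}
f_p=\begin{cases}Ke^{-\beta s(U_p)}, & p\in\text{bulk},\\
w(U_p)/w(h_p)-1, & p\in\text{wall}.\end{cases}
\end{equation}
The weight of $h$ relative to Haar measure is then
$\Xi(h)\prod_{\rm wall}w(h_p)$, with $\Xi=E\prod_p(1+f_p)$. For a set $P$ of
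plaquettes put $\zeta(P)=E\prod_{p\in P}f_p$. Below, $\partial_t$ is the derivative
that appears in Eq.~(\ref{eq:norm}).

\medskip
\noindent{\bf Lemma 2.} {\it Let $\delta=CK\beta^{-24/5}$. If $n$ is large enough,
depending on $\beta$, then $E\prod_{p\in P}|f_p|\le\delta^{|P|}$ and}
\begin{equation}
|\partial_t^m\zeta(P)|\le(\beta^{1/2}|P|)^m\delta^{|P|},\qquad m=0,1,2 .
\label{eq:zeta}
\end{equation}

\noindent{\it Proof.} For a bulk plaquette, $|\partial_ts|\le C\sqrt s$ and
$|\partial_t^2s|\le C$. Hence
\begin{equation}
|\partial_t^mf_p|\le\beta^{m/2}\varphi(U_p),\qquad
\varphi=CKe^{-\beta s/2}.
\end{equation}
Since $\dim G=24$, we have $\int_G e^{-5\beta s/4}dU\le C\beta^{-12}$, and so
$\|\varphi\|_{5/2}\le CK\beta^{-24/5}$.

Let $B$ be the bulk part of $P$, and $B_\mu$ the subset extending in direction
$\mu$. Fix all wall links. On a bulk link $\nu_l$ is at most $C$ times Haar measure,
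so we may pass to the Haar average $E_0$ at a cost $C^{|B|}$. Each plaquette lies in
two of the five sets $B_\mu$, and H\"older's inequality gives
\begin{equation}
E_0\prod_{p\in B}\varphi(U_p)\le
\prod_{\mu=1}^5\Big[E_0\prod_{p\in B_\mu}\varphi(U_p)^{5/2}\Big]^{1/5}.
\end{equation}
For each periodic $\mu$, some slab contains at most $|B_\mu|/n$ plaquettes of
$B_\mu$. Bound their factors using $\varphi\le CK$, and apply Lemma~1 to the rest.
As $\sum_\mu|B_\mu|=2|B|$, the right-hand side is at most
\begin{equation}
(CK\beta^{-24/5})^{|B|}\,\beta^{24|B|/(5n)} .
\end{equation}
The last factor is below $2^{|B|}$ for large $n$.

For a wall plaquette write $f_p=e^{\ell}-1$, with $\ell=\log w(U_p)-\log w(h_p)$.
Let $v_p=\sum_{l\in p}\|V_l-1\|$. Derivatives of $\log w$ of order $m=1,2,3$ are
bounded by $C\beta^m$, and $\ell$ vanishes identically when $v_p=0$. Thus
$|\partial_t^m\ell|\le C\beta^{m+1}v_p$ for $m\le2$. Using also
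$|\partial_t\ell|\le C\beta$ and $e^\ell\le1+K$, we obtain
\begin{equation}
|\partial_t^mf_p|\le CK\beta^3v_p,\qquad m=0,1,2 .
\end{equation}
Now expand the product of the $v_p$. A link lies in at most eight plaquettes, so
Eqs.~(\ref{eq:V}) and (\ref{eq:kappa}) give a factor $CK\beta^{3-8}\le\delta$ for
each wall plaquette. Leibniz's rule completes the proof. $\square$
\medskip

Call two plaquettes adjacent if they share a link, and call a connected set of
plaquettes a polymer. The weight $\zeta$ factorises over connected components, so
$\Xi$ is the partition function of a polymer gas. We use the standard convergence
theorem for such gases~\cite{KP,FV} in the following form. There is a numerical
constant $\delta_0>0$ such that, if $|\zeta(P)|\le\delta_0^{|P|}$, then
\begin{equation}
\log\Xi=\sum_Xu(X)\prod_{P\in X}\zeta(P),\quad
\sum_{X\ni p}|u(X)|\,\delta_0^{|X|}\le1 .
\label{eq:KP}
\end{equation}
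Here $X$ runs over clusters, that is, connected families of polymers with
repetitions allowed. The $u(X)$ are combinatorial coefficients, and
$|X|=\sum_{P\in X}|P|$.

Set $\Phi_X=-u(X)\prod_{P\in X}\zeta(P)$. By Eq.~(\ref{eq:zeta}), the sum in
Eq.~(\ref{eq:Phi}) is at most $N^2(\delta/\delta_0)^N\le\epsilon^N$. An $H$ gauge
transformation of $h$ can be compensated by conjugating the $V_l$ and transforming
the bulk links attached to the wall. Both operations preserve $E$, so every
$\zeta(P)$ is gauge invariant. This proves Eqs.~(\ref{eq:Seff}) and (\ref{eq:Phi}).

\subsection{Confinement and localisation}

We bound expectation values at fixed $h$, uniformly in $h$ and in the volume.

For (a), expand $\prod_p(1+f_p)$ and collect the polymers that share a link with the
loop. Calling their union $Q$, we have
\begin{equation}
\langle W\rangle_h=\sum_Q E\Big[W\prod_{p\in Q}f_p\Big]\frac{\Xi_Q}{\Xi},
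\end{equation}
where $\Xi_Q$ omits all plaquettes that share a link with the loop or with $Q$.
Equation~(\ref{eq:KP}) gives $\Xi_Q/\Xi\le C^{R+T+|Q|}$. The average is at most
$\delta^{|Q|}$ in modulus, and there are at most $C^{R+T+N}$ sets $Q$ of size $N$.

Take the side $T$ as the time direction, and consider one of the $T$ unit time slabs
that the loop crosses. Form a graph whose vertices are the timelike links of the
slab and whose edges are the timelike plaquettes of $Q$ in it. The loop passes
through two vertices. Suppose the component of one of them contains neither the
other nor a wall link. Multiply all links of that component by $e^{2\pi i/5}$. This
preserves $E$ and every $f_p$ with $p\in Q$, but changes the phase of $W$, so the
term vanishes.

In a non-vanishing term, therefore, the two vertices are either joined to each other
or separately joined to the wall. Every slab then contains at least
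$\min(R,2\Delta)$ timelike plaquettes of $Q$. Summing over
$|Q|\ge T\min(R,2\Delta)$ gives Eq.~(\ref{eq:area}).

For (b), insert $(1+tO)(1+t'O')$ in the average that defines $\Xi$. Treat $tO$ and
$t'O'$ as two extra factors $f$, each adjacent to whatever shares a link with it.
The expansion~(\ref{eq:KP}) still converges for complex $t,t'$ in a disc whose
radius depends only on the norms and sizes of the observables. The first and mixed
derivatives of $\log\Xi$ at the origin are $\langle O\rangle_h$,
$\langle O'\rangle_h$ and $\Cov(O,O'|h)$.

A cluster containing both observables has at least $r$ plaquettes. A cluster
containing $O$ depends on $h$ only if it has at least $\Delta$ plaquettes. By
Cauchy's estimate, $\Cov(O,O'|h)$ is bounded by a constant times $\epsilon^r$, and
the variation of $\langle O\rangle_h$ with $h$ by a constant times
$\epsilon^\Delta$. The same holds for $O'$ with $\Delta'$. Equation~(\ref{eq:loc})
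now follows from
\begin{equation}
\Cov(O,O')=\langle\Cov(O,O'|h)\rangle
+\Cov(\langle O\rangle_h,\langle O'\rangle_h).
\end{equation}
Without a wall the second term is absent, and all correlations decay exponentially.

\subsection{Weak coupling inside the wall}
\label{sec:weak}

We now prove the last statement of (c). The measure~(\ref{eq:weight}) is reflection
positive in the lattice hyperplanes normal to each periodic direction: once the
links in the reflection planes are fixed, the two halves are independent mirror
images. Reflections map bad blocks to bad blocks. The chessboard
estimate~\cite{FILS,Biskup} therefore gives
\begin{equation}
\Prob(N\text{ given blocks bad})\le\Prob(\text{all bad})^{N/n^4}.
\label{eq:chess}
\end{equation}
By Eq.~(\ref{eq:Phi}), the $h$-dependent terms $\Phi_X$ sum to at most $CLn^4$ in
modulus. They change the probability on the right by at most a factor $C^{Ln^4}$,
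so it suffices to work with $Z=\int dh\prod_{\rm wall}w(h_p)$.

The wall has $Ln^4$ sites and $(5L-1)n^4$ links. It has $6Ln^4$ horizontal and
$4(L-1)n^4$ vertical plaquettes. To bound $Z$ from below, gauge-fix a spanning tree
to the identity, and restrict the other $(4L-1)n^4+1$ links to
$\|h_l-1\|\le\beta^{-1/2}$. Since $\dim H=12$, each link contributes at least
$c\beta^{-6}$. Each plaquette contributes at least $Ke^{-16}$. Hence
\begin{equation}
Z\ge c^{Ln^4}\beta^{-6}Z_0,\quad
Z_0=\big[K^{10L-4}\beta^{-6(4L-1)}\big]^{n^4}.
\label{eq:Zlow}
\end{equation}

Next let $Z_B$ be the part of $Z$ in which all plaquettes of a given set $B$ are
bad. Put $w_p=w\,1_{\rm bad}$ for $p\in B$, and $w_p=w$ otherwise. A horizontal
plaquette extends in two of the four periodic directions, and a vertical one in
one. With $b_p=2$ and $b_p=4$ respectively, H\"older's inequality gives
\begin{equation}
Z_B\le\prod_{\mu=1}^4\Big[\int dh\prod_{p\ {\rm along}\ \mu}
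w_p(h_p)^{b_p}\Big]^{1/4}.
\end{equation}
Remove one slab from each factor, at a total cost $(2K)^{CLn^3}$, and apply
Lemma~1. For $b=2,4$ the resulting norms on $H$ obey
\begin{eqnarray}
\|w\|_b&\le&CK\beta^{-6/b},\\
\|w\,1_{\rm bad}\|_b&\le&1+CK\beta^{-6/b-1/2}\le C\lambda K\beta^{-6/b}.\nonumber
\end{eqnarray}
Both bounds exceed one, so the removed plaquettes may be put back in the product.
Since $\prod_pK\beta^{-6/b_p}=Z_0$, we find
\begin{equation}
Z_B\le C^{Ln^4}(2K)^{CLn^3}\lambda^{|B|}Z_0 .
\label{eq:Zup}
\end{equation}

A plaquette projects into at most eight blocks. If all blocks are bad, there are
thus at least $n^4/8$ bad plaquettes. There are at most $2^{10Ln^4}$ choices of $B$.
Equations~(\ref{eq:Zlow}) and (\ref{eq:Zup}) give
\begin{equation}
\limsup_{n\to\infty}\Prob(\text{all bad})^{1/n^4}\le C^L\lambda^{1/8}\le q,
\end{equation}
uniformly in $M$. With Eq.~(\ref{eq:chess}), this completes (c).

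\subsection{The massless hypercharge field}

We now work in an infinite-volume state. Forms live on $\mathbb Z^4$, and for
two-forms we write $(F,F')=\sum_pF_pF'_p$ and $|F|^2=(F,F)$. The proof of (d) has
four steps.

\medskip
\noindent{\it Step 1: removing the monopoles.}
The angle $\theta_p$ jumps at $\pm\pi$, which would obstruct an integration by parts.
We therefore lift it to the real line at random. Choose a smooth $\rho\ge0$ that
equals one on $[-\pi/2,\pi/2]$, vanishes outside $[-3\pi/2,3\pi/2]$, and obeys
$\sum_{m\in\mathbb Z}\rho(\phi+2\pi m)=1$. Like any non-negative function with
bounded second derivative, it satisfies $\rho'^2\le C\rho$. Given $h$, choose
$F_p\in\theta_p+2\pi\mathbb Z$ with probability $\rho(F_p)$, independently for each
$p$. These auxiliary variables do not affect the law of $h$, and Step~4 averages
them out.

The monopole current $j=dF/2\pi$ is a bounded, conserved, integer current on the
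dual lattice, whose sites are the blocks. If $p$ is not bad, then
$|\theta_p|\le C(\log\beta/\beta)^{1/2}<\pi/4$ and $F_p=\theta_p$. A cube with no bad
face has $|j|<1$, and hence $j=0$. So the current flows only between bad blocks.

Call a nearest-neighbour connected component of bad blocks an {\it island}. Let
$N_p$ be the size of the largest island whose bounding box, in the dual lattice,
contains the plaquette dual to $p$. Put $N_p=0$ if there is none. At most $C^N$
connected sets of $N$ blocks have such a box. By (c), all islands are almost surely
finite, and
\begin{equation}
\Prob(N_p\ge N)\le(Cq)^N .
\label{eq:tail}
\end{equation}

Each connected component of the support of $j$ lies in one island and carries a sum
of closed loops. A loop of length $\ell$ bounds an integer surface of area at most
$\ell^2$ inside its own bounding box, as one sees by contracting it along each axis
in turn. Fix a translation-covariant rule that assigns such a surface to each
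component, using only the current on that component. The sum of these surfaces is an
integer two-form $\sigma(j)$ with $d\sigma=j$. Then
\begin{equation}
\hat F=F-2\pi\sigma(j)\qquad\text{obeys}\qquad d\hat F=0 .
\end{equation}

An island of size $N$ contributes at most $CN^2$ to $\sigma_p$, so
$|\hat F_p|\le C(1+N_p)^6$. By Eq.~(\ref{eq:tail}), all moments of $\hat F_p$ are
finite. We define
\begin{equation}
\cF=\langle\hat F\rangle_h .
\end{equation}
This field is closed and gauge invariant, and $\cF_p=\theta_p$ when $N_p=0$.

At fixed $h$, the difference $\hat F-\theta$ is a sum of independent terms, one for
each island, each supported in that island's box. Keeping only islands with fewer
than $N$ blocks turns $\cF_p$ into a function of the links within distance $N+2$,
bounded by $CN^6$. It equals $\cF_p$ unless $N_p\ge N$. This gives the local
approximation claimed in (d).

\medskip
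\noindent{\it Step 2: the cost of a hypercharge shift.}
Let $\alpha$ be a finitely supported real one-form. In every layer of the wall make
the same replacement
\begin{equation}
h_l\to e^{it\alpha_lY}h_l
\label{eq:shift}
\end{equation}
on horizontal links, leaving vertical links alone. Write $S'$ and $S''$ for the
$t$-derivatives of the action~(\ref{eq:Seff}) at $t=0$. We claim that for every $h$,
\begin{equation}
S''\le\tfrac53\,\beta L\,(1+C\epsilon)\,|d\alpha|^2 .
\label{eq:stiff}
\end{equation}

Since $Y$ commutes with $H$, a horizontal $h_p$ is multiplied by
$e^{it(d\alpha)_pY}$, and a vertical one is unchanged. The function $\log(1+e^x)$ is
convex, with slope between zero and one. With $s(U)=2\,{\rm Re}\,\Tr(1-U)$, this gives
\begin{equation}
-\partial_t^2\log w(h_p)\le\beta|\partial_t^2s|
\le2\beta\,\Tr Y^2\,(d\alpha)_p^2 .
\end{equation}
Summing over the $L$ layers yields the leading term of Eq.~(\ref{eq:stiff}).

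A cluster $X$ with $|X|=N$ projects into a four-dimensional box of side $N$. In that
box write $\alpha=d\omega+\tilde\alpha$, with $\tilde\alpha$ in complete axial gauge.
Each $\tilde\alpha_l$ is the flux of $d\alpha$ through a strip of at most $3N$
distinct plaquettes, so
\begin{equation}
\tilde\alpha_l^2\le3N\sum_{p\in{\rm box}}(d\alpha)_p^2 .
\end{equation}
The shift by $d\omega$ is a $y$-independent gauge transformation and leaves $\Phi_X$
unchanged. Hence
\begin{equation}
|\partial_t^2\Phi_X|\le3N\beta\,\|\Phi_X\|_*\sum_{p\in{\rm box}}(d\alpha)_p^2 .
\end{equation}
A cluster of size $N$ that depends on $h$, and whose box contains a given $p$, must
contain one of at most $CLN^4$ plaquettes. By Eq.~(\ref{eq:Phi}) the clusters
contribute at most
\begin{equation}
C\beta L\sum_{N\ge1}N^5\epsilon^N|d\alpha|^2\le C\beta L\epsilon\,|d\alpha|^2 .
\end{equation}
This proves Eq.~(\ref{eq:stiff}). Bulk confinement is essential here. It makes the
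response of the infinite bulk local, so that the bound involves only $|d\alpha|^2$.

\medskip
\noindent{\it Step 3: a lower bound on fluctuations.}
In finite volume, invariance of Haar measure under the shift~(\ref{eq:shift}) gives
\begin{equation}
\langle\partial_tA\rangle=\langle AS'\rangle,\qquad
\langle S'^2\rangle=\langle S''\rangle,
\label{eq:ibp}
\end{equation}
for every smooth local function $A(h)$. By Eq.~(\ref{eq:Phi}), the series for $S'$
and $S''$ converge uniformly in $h$ and in the volume. Both identities therefore hold
in the limiting state.

Let $B$ be a smooth function of finitely many $F_p$. Apply Eq.~(\ref{eq:ibp}) to
$A=\langle B\rangle_h$, which is smooth because $\rho$ is. Each possible lift moves
with velocity $\partial_tF=d\alpha$. Differentiating both $B$ and the weights
$\rho(F_p)$, we find
\begin{equation}
\langle\partial_tB\rangle=\langle BJ\rangle,\qquad
J=S'-\sum_p(d\alpha)_p\frac{\rho'(F_p)}{\rho(F_p)} .
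\label{eq:J}
\end{equation}
At fixed $h$ the ratios $\rho'/\rho$ are independent. Their mean is
$\sum_m\rho'(\theta_p+2\pi m)=0$, and their variance is at most $C$. Thus
\begin{equation}
\langle J^2\rangle\le\langle S''\rangle+C|d\alpha|^2\le|d\alpha|^2/g^2,
\label{eq:J2}
\end{equation}
with $g^2$ as in Eq.~(\ref{eq:g}).

Taking $B=1$ in Eq.~(\ref{eq:J}) gives $\langle J\rangle=0$. Taking $B=(F,d\alpha)$
gives $\langle(F,d\alpha)J\rangle=|d\alpha|^2$. The shift does not change the
monopole current, because $dd\alpha=0$. So $J$ is orthogonal to every function of
finitely many components of $j$, and hence to every square-integrable function of
$j$. In particular it is orthogonal to $(\sigma(j),d\alpha)$, and
\begin{equation}
\Cov\big((\hat F,d\alpha),J\big)=|d\alpha|^2 .
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{eq:J2}) now give
\begin{equation}
\Var\,(\hat F,d\alpha)\ge g^2|d\alpha|^2 .
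\label{eq:var}
\end{equation}

\medskip
\noindent{\it Step 4: momentum space.}
Equation~(\ref{eq:var}) extends to complex $\alpha$ by adding real and imaginary
parts. The Fourier transforms of such $\alpha$ are the trigonometric polynomials,
which are uniformly dense among continuous functions. So Eq.~(\ref{eq:var}) is an
inequality between matrix-valued measures, and it holds for their absolutely
continuous parts. For the spectral density $\hat\cD$ of $\hat F$ it reads
$\Pi\hat\cD\Pi\ge g^2\Pi$. The identity $d\hat F=0$ gives $\xi\wedge\hat\cD=0$.
Hence, almost everywhere,
\begin{equation}
\hat\cD=\Pi\hat\cD\Pi\ge g^2\Pi .
\label{eq:Dhat}
\end{equation}

We shall use twice the fact that {\it a continuous spectral density of a closed
two-form vanishes at $k=0$}. To see this, divide $\xi\wedge\cD=0$ by $|k|$, and let
$k\to0$ along each axis. This gives $e_\mu\wedge\cD(0)=0$ for all four unit vectors
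$e_\mu$, which forces $\cD(0)=0$.

The covariance of $\hat F$ is the sum of those of $\cF$ and $\hat F-\cF$. At fixed
$h$, the variables $\hat F_p$ and $\hat F_{p'}$ are independent unless the box of one
island contains both dual plaquettes. By Eq.~(\ref{eq:tail}) and the moment bounds,
the covariance of $\hat F-\cF$ decays exponentially, uniformly in $\beta\ge\beta_0$.
Its spectral density is therefore smooth. It is also non-negative, and it vanishes
at the origin because $\hat F-\cF$ is closed. So it is at most $Ck^2$. Subtracting it
from Eq.~(\ref{eq:Dhat}) proves Eq.~(\ref{eq:photon}).

If the correlations of $\cF$ were absolutely summable, $\cD$ would be continuous and
would vanish at the origin, contradicting Eq.~(\ref{eq:photon}). The same holds after
subtracting any constant from them, since that only changes an atom at $k=0$.

Finally, a mass gap above a unique vacuum would imply
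$|\Cov(O,O')|\le C\|O\|_\infty\|O'\|_\infty e^{-m_0r}$ for some $m_0>0$ and all local
gauge-invariant observables separated by $r$ along the wall. Apply this to the local
approximations of Step~1, with $N$ about a quarter of the separation. The
correlations of $\cF$ would then decay exponentially, which we have just excluded.
This completes the proof of the theorem. $\square$
\medskip

Step~1 would fail on a $2+1$-d wall, where monopoles are points and an isolated one
cannot be filled in. This agrees with the mass that Polyakov found in that
dimension~\cite{Polyakov}.

\subsection{Scales}

DGV proposed the ordering
$\Lambda_{\rm UV}>\Lambda_{\rm SU(5)}>\Lambda_{\rm conf}>\Lambda_{\rm DW}$ for the
cutoff, the breaking scale, the confinement scale and the inverse wall width. In our
model the heavy gauge bosons have a bare mass of order $(\kappa/\beta)^{1/2}$. The
bulk inverse correlation length is at least $\log(1/\epsilon)$, and the inverse width
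is $1/L$. The wall is thus wider than the bulk correlation length, as required in
Refs.~\cite{DS,Laine}. However, the breaking and confinement scales are not small in
lattice units, so we do not realise the first of the DGV inequalities. The
threshold $\beta_0$ given by the proof is very large, and we have not tried to reach
the measured gauge couplings.

\section{Conclusion}
\label{sec:conc}

We have proved that a $4+1$-d SU(5) lattice gauge theory, with one uniform gauge
action and an adjoint condensate on a wall, confines in the bulk and leaves a weakly
coupled SM gauge theory on the wall. The hypercharge field acquires no mass and does
not escape into the infinite extra dimension. For this regularisation, the
gauge-sector assumption behind the DGV model is a theorem.

The bulk and the wall are in different phases because $G$ has a larger dimension
than $H$. The plaquette weight is the sum of $(Ke^{-\beta s})^m$ over $m=0,1$, so $m$
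acts as a two-valued permeability. In the Ohta-Sakai approach~\cite{OhtaSakai} the
permeability is prescribed to vanish outside the wall. Here it has no direct coupling
to the scalars, and the gauge dynamics determines it.

The following questions are not settled by our work:
\begin{itemize}
\item whether the mechanism also works for the Wilson action, or with the heavy
scales well below the cutoff;
\item how to include a fluctuating kink, the full adjoint potential and a slowly
varying condensate;
\item a matching upper bound on the hypercharge propagator, and a perimeter law for
hypercharge Wilson loops;
\item the infrared behaviour of the SU(3) and SU(2) fields, which part (c) reduces to
a problem with four infinite dimensions but does not solve;
\item the non-perturbative inclusion of chiral fermions, the electroweak Higgs field
and gravity.
\end{itemize}

\end{document}
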